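\documentclass[12pt]{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{prob}{Problem}

\newcommand{\To}{\longrightarrow}
\newcommand{\coz}{\operatorname{coz}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{On fragmentable monotonically normal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{fragmentability; Radon-Nikod\'{y}m compact; compact line; monotone normality; minimally generated Boolean algebra}

\subjclass[2020]{46B26, 54D15, 54F05, 06E15}

\begin{abstract}
We show that every fragmentable monotonically normal space is fragmented by a lower semicontinuous metric. In particular, a fragmentable continuous image of a compact line is Radon-Nikod\'{y}m compact. The latter fails for continuous images of products of two compact lines, and for Stone spaces of minimally generated Boolean algebras. This settles two problems of Avil\'es, Mart\'{\i}nez-Cervantes, Plebanek and Todorcevic.
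\end{abstract}

\maketitle

\section{Introduction}

All spaces in this note are Hausdorff. A metric $d$ on the underlying set of a space $X$ can be related to the topology of $X$ in the following two ways.

\begin{itemize}
\item The metric \emph{fragments} $X$ if each nonempty subset of $X$ has nonempty relatively open subsets of arbitrarily small $d$-diameter.
\item The metric is \emph{lower semicontinuous} if all the sets $\{(x,y): d(x,y)\leq r\}$, $r>0$, are closed in $X\times X$.
\end{itemize}

Spaces carrying a metric of the first kind are called \emph{fragmentable}. Compact spaces carrying a metric with both properties are the \emph{Radon-Nikod\'ym (RN) compacta}. By Namioka \cite{Namioka}, they are exactly the weak$^*$ compact subsets of duals of Asplund spaces. Fragmentable compacta need not be RN \cite{OSV}. Moreover, fragmentability passes to continuous images of compact spaces \cite{Ribarska}, whereas the RN property does not \cite{AK}.

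The two notions agree for \emph{compact lines}, that is, for linearly ordered sets which are compact in the order topology. After a partial result of Avil\'es \cite{Aviles}, this was established by Avil\'es, Mart\'{\i}nez-Cervantes, Plebanek and Todorcevic \cite{AMPT}, with the help of a theorem of Ishiu and Moore \cite{IM} on $\sigma$-scattered orders. They asked whether the same is true for continuous images of compact lines \cite[Problem 1]{AMPT} and for Stone spaces of minimally generated Boolean algebras \cite[Problem 2]{AMPT}.

We answer the first question in the affirmative, and compactness turns out to be unnecessary. Continuous images of compact lines are monotonically normal, and we prove that every fragmentable monotonically normal space has a continuous injection into the dual ball of $C([0,\eta])$ for some ordinal $\eta$ (Theorem \ref{main}). Thus a fragmentable monotonically normal compact space is RN (Theorem \ref{compact}). It is even uniform Eberlein, unless it contains a copy of $[0,\omega_1]$ (Corollary \ref{eberlein}). The proof does not use \cite{AMPT} or \cite{IM}. Its main tool is a covering theorem of Balogh and Rudin \cite{BR}.

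The second question has a negative answer in ZFC (Theorem \ref{example}). The counterexample has the least possible weight, $\omega_1$. It is a continuous image of a product of two compact lines, so it also shows that the positive result does not extend from one line to two.

\section{Preliminaries}

A space $X$ is \emph{monotonically normal} if to each pair $A\subset U$, with $A$ closed and $U$ open, one can assign an open set $G(A,U)$ in such a way that
\begin{enumerate}[(i)]
\item $A\subset G(A,U)\subset \overline{G(A,U)}\subset U$;
\item $G(A,U)\subset G(A',U')$ whenever $A\subset A'$ and $U\subset U'$.
\end{enumerate}
Linearly ordered spaces are monotonically normal, and the property is preserved by subspaces and by closed continuous images \cite{HLZ,Borges}. Hence continuous images of compact lines are monotonically normal. Conversely, every monotonically normal compact space is such an image \cite{Rudin}, but we shall not need this. Monotonically normal spaces are collectionwise normal \cite{HLZ} and countably paracompact \cite{RudinDowker}.

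A family of sets is \emph{$\sigma$-disjoint} if it is a countable union of families of pairwise disjoint sets. The following is the second of the two main theorems of \cite{BR}.

\begin{thm}[Balogh and Rudin]\label{BR}
Let $\mathcal{U}$ be an open cover of a monotonically normal space $W$. There is a $\sigma$-disjoint family $\cV$ of open sets, each contained in a member of $\mathcal{U}$, such that $W\setminus\bigcup\cV$ is the union of a discrete family of closed subspaces, each homeomorphic to a stationary subset of a regular uncountable cardinal.
\end{thm}

For the rest of this section $X$ is a monotonically normal space, and closures are taken in $X$. We call $Z\subset X$ an \emph{ordinal set} if $Z$ is relatively closed in some open subset of $X$ and is homeomorphic to a subspace of an ordinal. The empty set is allowed. A topological sum of subspaces of ordinals is again homeomorphic to a subspace of an ordinal, since the summands can be placed in disjoint clopen intervals of a large ordinal. From this and the definition we get:
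\begin{enumerate}[(O1)]
\item the intersection of an ordinal set with an open set is an ordinal set;
\item if $Z_i\subset U_i$ are ordinal sets and the sets $U_i$ are open and pairwise disjoint, then $\bigcup_i Z_i$ is an ordinal set;
\item if Theorem \ref{BR} is applied to an open subspace $W$ of $X$, then $W\setminus\bigcup\cV$ is an ordinal set, relatively closed in $W$.
\end{enumerate}

We also need the monotone form of Urysohn's lemma, which goes back to Borges \cite{Borges}. We recall its proof.

\begin{lem}\label{urysohn}
To each pair $A\subset U$, with $A$ closed and $U$ open, one can assign a continuous $g_{A,U}:X\To[0,1]$, equal to $1$ on $A$ and to $0$ outside $U$, so that $g_{A,U}\leq g_{A',U'}$ whenever $A\subset A'$ and $U\subset U'$.
\end{lem}

\begin{proof}
Put $V_0=G(A,U)$ and $V_1=U$. If $V_r$ and $V_s$ have been defined for $r=k2^{-m}$ and $s=(k+1)2^{-m}$, put $V_{(r+s)/2}=G(\overline{V_r},V_s)$. By induction on $m$, we have $\overline{V_r}\subset V_s$ for all dyadic $r<s$ in $[0,1]$, and each $V_r$ increases with $A$ and $U$. The function $g_{A,U}(x)=1-\inf(\{r: x\in V_r\}\cup\{1\})$ is as required.
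\end{proof}

For a family $F$ of functions on $X$, let $\coz F$ be the set of points at which some member of $F$ is nonzero.

\begin{defn}
A \emph{tower} is a transfinite sequence $(g_\alpha)_{\alpha<\theta}$ of continuous functions $X\To[0,1]$ such that $g_\alpha\leq g_\beta$ for $\alpha<\beta<\theta$. A family of functions is \emph{admissible} if it consists of the terms of towers $T_i$, $i\in\bigcup_{n\geq1}I_n$, where for each $n$ the sets $\coz T_i$, $i\in I_n$, are pairwise disjoint.
\end{defn}

A countable union of admissible families is admissible. So is the union of any number of admissible families $F_j$ for which the sets $\coz F_j$ are pairwise disjoint. The next two lemmas convert ordinal sets and open sets into admissible families.

\begin{lem}\label{ordinalsets}
Let $Z$ be an ordinal set which is relatively closed in an open set $V\subset X$. There is an admissible family $F$ that separates the points of $Z$ and satisfies $Z\subset\coz F\subset V$.
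\end{lem}

\begin{proof}
Identify $Z$ with a subspace of an ordinal. For $a,b\in Z$, let $J(a,b)$ be the set of elements of $Z$ lying between $a$ and $b$, both included. It is relatively closed in $Z$. Write $a\sim b$ if $J(a,b)$ is closed in $X$. Since $J(a,c)\subset J(a,b)\cup J(b,c)$, this is an equivalence relation, and its classes are convex in $Z$.

The classes are relatively open in $Z$. Indeed, given $a\in Z$, take an open $N\ni a$ with $\overline{N}\subset V$. Then $Z\cap\overline{N}$ is closed in $X$. For all $b\in Z$ in some neighbourhood of $a$ we have $J(a,b)\subset Z\cap N$, and therefore $a\sim b$.

It follows that the classes form a discrete family of relatively closed subsets of $V$. As $V$ is collectionwise normal, they can be enlarged to pairwise disjoint open sets $O_D\subset V$, where $D\subset O_D$ for each class $D$. For $a\in D$ let
$$A_a=J(\min D,a),\qquad U_a=O_D\setminus\overline{D\setminus A_a}.$$
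The set $A_a$ is closed in $X$. It is also relatively open in $D$, so $A_a\subset U_a$. Both $A_a$ and $U_a$ increase with $a\in D$. Hence the functions $g_a=g_{A_a,U_a}$, $a\in D$, given by Lemma \ref{urysohn}, form a tower vanishing outside $O_D$. The family $F=\{g_a:a\in Z\}$ is thus admissible. Finally, $g_a(a)=1$ for all $a\in Z$, while $g_a(b)=0$ for every $b\in Z$ with $b>a$, whether or not $a\sim b$.
\end{proof}

\begin{lem}\label{opensets}
Every open set $V\subset X$ is equal to $\coz F$ for some admissible family $F$.
\end{lem}

\begin{proof}
Apply Theorem \ref{BR} to the cover of $V$ by the open sets whose closures lie in $V$. We obtain families $\cV_n$, $n\geq 1$, each consisting of pairwise disjoint open sets with closures in $V$. Put $W_n=\bigcup\cV_n$. By (O3) and Lemma \ref{ordinalsets}, there is an admissible $F_0$ such that $W_0=\coz F_0$ satisfies
$$V\setminus\bigcup_{n\geq1}W_n\subset W_0\subset V.$$
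The space $V$ is normal and countably paracompact, so there are relatively closed sets $A_n\subset W_n$, $n\geq0$, that cover $V$; see \cite[Section 5.2]{Engelking}. For $n\geq 1$ choose a continuous $h_n:V\To[0,1]$ equal to $1$ on $A_n$ and to $0$ outside $W_n$. For $O\in\cV_n$ define $h_{n,O}:X\To[0,1]$ to be $h_n$ on $O$ and $0$ elsewhere.

The continuity of $h_{n,O}$ needs to be checked only at points $x\in\overline{O}\setminus O$. Such a point belongs to $V$ and to no member of $\cV_n$. Hence $h_n(x)=0$, and it is enough to note that $0\leq h_{n,O}\leq h_n$ on $V$.

Regard each $h_{n,O}$ as a tower of length one. Then $F=F_0\cup\{h_{n,O}:n\geq 1,\ O\in\cV_n\}$ is admissible, and $\coz F$ is a subset of $V$ containing every $A_n$.
\end{proof}

\section{The main result}

We begin with arbitrary monotonically normal spaces and afterwards specialize to compact ones. Dual balls always carry the weak$^*$ topology.

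\begin{thm}\label{main}
For a monotonically normal space $X$ the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $X$ is fragmentable;
\item there are a $\sigma$-disjoint family $\cV$ of open sets and a countable family $\mathcal{Z}$ of ordinal sets such that, for all distinct $x,y\in X$, either some member of $\cV$ contains exactly one of $x,y$, or some member of $\mathcal{Z}$ contains both;
\item some admissible family separates the points of $X$;
\item for some ordinal $\eta$, there is a continuous injection of $X$ into the unit ball of $C([0,\eta])^*$;
\item $X$ is fragmented by a lower semicontinuous metric.
\end{enumerate}
\end{thm}

\begin{proof}
$[(i)\Rightarrow(ii)]$ By a \emph{frame} on an open set $U$ we mean a pair $(\cV,\mathcal{Z})$, where $\cV$ is a $\sigma$-disjoint family of open subsets of $U$ and $\mathcal{Z}$ is a countable family of ordinal sets contained in $U$. The frame \emph{resolves} a pair of distinct points if the alternative in (ii) holds for that pair. Countably many frames can be merged into one by taking unions in both coordinates.

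Let $d$ fragment $X$ and fix $\varepsilon>0$. Call an open set $U$ \emph{good} if some frame on $U$ resolves all pairs $x,y\in U$ with $d(x,y)\geq\varepsilon$. It suffices to show that $X$ is good, since we can then merge the frames obtained for $\varepsilon=1,1/2,1/3,\ldots$

An open subset $U'$ of a good set is good: intersect all members of the frame with $U'$ and use (O1).

The union of pairwise disjoint good sets $U_i$ is good as well. To see this, write a frame witnessing that $U_i$ is good as $(\bigcup_n\cV_{i,n},\{Z_{i,n}:n<\omega\})$, where each $\cV_{i,n}$ is a disjoint family. Each $\bigcup_i\cV_{i,n}$ is then a disjoint family, and each $\bigcup_i Z_{i,n}$ is an ordinal set by (O2). These, together with the disjoint family of all the $U_i$, make up the required frame.

\medskip
\noindent{\sc Claim.} The union $W$ of all good sets is good.
\medskip

{\em Proof of claim.} Apply Theorem \ref{BR} to the cover of $W$ by good sets. In view of the two preceding paragraphs and (O3), we get
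$$W=Z\cup\bigcup_{k<\omega}W_k,$$
where $Z$ is an ordinal set and each $W_k$ is good. Merge frames witnessing that the sets $W_k$ are good. Then add all the $W_k$ to the first coordinate and $Z$ to the second.

Take $x,y\in W$ with $d(x,y)\geq\varepsilon$. If both points are in $Z$, the pair is resolved. Otherwise some $W_k$ contains at least one of them. If it contains exactly one, the pair is resolved by the set $W_k$. If it contains both, the pair is resolved by the frame chosen on $W_k$. This proves the claim.
\medskip

Suppose that $W\neq X$. As $d$ fragments $X$, there is an open set $O$ such that $O\setminus W$ is nonempty and has $d$-diameter less than $\varepsilon$. If $x,y\in W\cup O$ and $d(x,y)\geq\varepsilon$, then at least one of $x,y$ lies in $W$. So by adding the set $W$ to the first coordinate of a frame given by the Claim, we see that $W\cup O$ is good. This contradicts the definition of $W$. Hence $X=W$ is good.

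\noindent $[(ii)\Rightarrow(iii)]$ For $V\in\cV$, Lemma \ref{opensets} gives an admissible family $F_V$ with $\coz F_V=V$. It separates every point of $V$ from every point outside $V$. The union of the families $F_V$ is admissible, because $\cV$ is $\sigma$-disjoint. It remains to add the countably many admissible families that Lemma \ref{ordinalsets} provides for the members of $\mathcal{Z}$.

\noindent $[(iii)\Rightarrow(iv)]$ Let the separating family consist of the towers $T_i=(g^i_\alpha)_{\alpha<\theta_i}$, $i\in\bigcup_{n\geq 1}I_n$, as in the definition. We may take the index sets $I_n$ to be disjoint. Choose ordinals $\xi_i$ and $\eta$ so that the intervals $[\xi_i,\xi_i+\theta_i]$ are pairwise disjoint and contained in $[0,\eta]$. For $x\in X$ and $\alpha<\theta_i$ put
$$m^i_\alpha(x)=g^i_\alpha(x)-\sup_{\beta<\alpha}g^i_\beta(x)\geq 0,$$
where $\sup\emptyset=0$. By transfinite induction, $\sum_{\beta\leq\alpha}m^i_\beta(x)=g^i_\alpha(x)$. Thus
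$$\nu^i_x=\sum_{\alpha<\theta_i}m^i_\alpha(x)\left(\delta_{\xi_i+\alpha}-\delta_{\xi_i+\theta_i}\right)$$
is a measure on $[0,\eta]$ of norm at most $2$, and it is zero unless $x\in\coz T_i$. Moreover, $\nu^i_x([0,\gamma])=g^i_\alpha(x)$ if $\gamma=\xi_i+\alpha$ with $\alpha<\theta_i$, and $\nu^i_x([0,\gamma])=0$ for all other $\gamma\leq\eta$. Define
$$\mu_x=\sum_{n\geq1}2^{-n-1}\sum_{i\in I_n}\nu^i_x.$$
Each inner sum has at most one nonzero term, so $\|\mu_x\|\leq1$. For $\gamma\leq\eta$ we have
$$\mu_x([0,\gamma])=\begin{cases}2^{-n-1}g^i_\alpha(x)&\text{if }\gamma=\xi_i+\alpha,\ i\in I_n,\ \alpha<\theta_i,\\ 0&\text{if $\gamma$ is not of this form.}\end{cases}$$
This formula shows that $x\mapsto\mu_x$ is injective, and that $\mu_x([0,\gamma])$ depends continuously on $x$. By the Stone-Weierstrass theorem, the characteristic functions of the intervals $[0,\gamma]$ span a dense subspace of $C([0,\eta])$. Since the measures $\mu_x$ are uniformly bounded, $x\mapsto\mu_x$ is weak$^*$ continuous.

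\noindent $[(iv)\Rightarrow(v)]$ As $[0,\eta]$ is scattered, $C([0,\eta])$ is an Asplund space, and the norm fragments its dual ball \cite{NP}. Dual norms are weak$^*$ lower semicontinuous. So if $\Phi$ is the injection in (iv), the metric $d(x,y)=\|\Phi(x)-\Phi(y)\|$ is lower semicontinuous and fragments $X$.

The implication $(v)\Rightarrow(i)$ is trivial.
\end{proof}

\begin{thm}\label{compact}
Let $K$ be a continuous image of a compact line. If $K$ is fragmentable, then it is Radon-Nikod\'ym compact. In fact, $K$ embeds into the unit ball of $C([0,\eta])^*$ for some ordinal $\eta$.
\end{thm}

\begin{proof}
The space $K$ is monotonically normal, so Theorem \ref{main} applies. By compactness, the injection in (iv) is an embedding.
\end{proof}

When no uncountable ordinal is present, the same proof gives much more. Recall that a \emph{uniform Eberlein} compact space is one that is homeomorphic to a weakly compact subset of a Hilbert space.

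\begin{cor}\label{eberlein}
A monotonically normal compact space $K$ is uniform Eberlein if and only if it is fragmentable and contains no copy of $[0,\omega_1]$.
\end{cor}

\begin{proof}
Weakly compact subsets of Hilbert spaces are fragmented by the norm and have countable tightness, so the conditions are necessary.

Assume now that they hold. We first check that whenever Theorem \ref{BR} is applied to an open set $W\subset K$, the set $W\setminus\bigcup\cV$ is empty. Otherwise $W$ has a relatively closed subspace homeomorphic to a stationary subset $S$ of a regular uncountable cardinal $\kappa$. Being locally compact, $S$ is relatively open in its closure $C$ in $\kappa$. So $C\setminus S$ is closed in $\kappa$ and disjoint from $S$, and hence it is bounded. Thus $S$ contains a closed unbounded subset of $\kappa$, and $K$ contains a copy of $[0,\omega_1)$. The only compactification of $[0,\omega_1)$ is $[0,\omega_1]$, so we have a contradiction.

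Consequently, the proof of $(i)\Rightarrow(ii)$ in Theorem \ref{main} can be carried out using only frames with no nonempty ordinal sets, and in Lemma \ref{opensets} we can take $F_0=\emptyset$. The proof of $(ii)\Rightarrow(iii)$ then yields continuous functions $h_i:K\To[0,1]$, $i\in I$, that separate points, where $I$ is the disjoint union of sets $I_n$, $n\geq1$, and $h_ih_j=0$ for distinct $i,j\in I_n$. The map sending $x$ to the vector with coordinates $2^{-n}h_i(x)$, $i\in I_n$, is a weakly continuous injection of $K$ into the unit ball of $\ell_2(I)$.
\end{proof}

For scattered $K$, Corollary \ref{eberlein} also follows by combining Theorem \ref{BR} with the result of Banakh and Leiderman \cite{BL} that scattered hereditarily paracompact compacta are uniform Eberlein.

\section{The counterexample}

An extension $\mathfrak{B}\subset\mathfrak{B}'$ of Boolean algebras is \emph{minimal} if no algebra lies strictly between them. This is the case when the dual map between the Stone spaces identifies just one pair of points. Following Koppelberg \cite{Koppelberg}, an algebra is \emph{minimally generated} if it is the union of a continuous well-ordered chain of subalgebras which starts at $\{0,1\}$ and proceeds by minimal extensions. Minimally generated algebras whose Stone spaces are not RN are known, see for instance \cite{AMP}. The point of the next theorem is that the space is fragmentable.

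Let $\mathbb{S}$ denote the split interval, that is, the compact line $[0,1]\times\{0,1\}$ with the lexicographic order.

\begin{thm}\label{example}
There is a zero-dimensional compact space $K$ of weight $\omega_1$ such that
\begin{enumerate}[(i)]
\item $K$ is a continuous image of $[0,\omega_1]\times\mathbb{S}$;
\item $K$ is fragmentable;
\item $K$ is not Radon-Nikod\'ym compact;
\item the algebra of clopen subsets of $K$ is minimally generated.
\end{enumerate}
\end{thm}

\begin{proof}
Fix distinct numbers $c_\alpha\in(0,1)$, $\alpha<\omega_1$, and let $H_\alpha=\{y\in\mathbb{S}:y\leq(c_\alpha,0)\}$. Put $P=\{(\alpha,\beta):\alpha<\beta<\omega_1\}$. For $(\alpha,\beta)\in P$, the rectangle $(\alpha,\beta]\times H_\alpha$ is clopen in $[0,\omega_1]\times\mathbb{S}$. Let $\chi_{\alpha,\beta}$ be its characteristic function. We define $K$ to be the range of the continuous map
$$q:[0,\omega_1]\times\mathbb{S}\To[0,\omega_1]\times 2^{P},\qquad q(\xi,y)=\big(\xi,(\chi_{\alpha,\beta}(\xi,y))_{(\alpha,\beta)\in P}\big).$$
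Then (i) holds, and $K$ is zero-dimensional and of weight at most $\omega_1$. The weight is exactly $\omega_1$ by (iii), since metrizable compacta are RN.

Let $\pi:K\To[0,\omega_1]$ be the first projection and let $K_\xi=\pi^{-1}(\xi)$. The fibre $K_{\omega_1}$ is a single point. For $\xi<\omega_1$, we have $q(\xi,y)=q(\xi,y')$ if and only if $y$ and $y'$ belong to the same sets $H_\alpha$, $\alpha<\xi$. So $K_\xi$ embeds into $2^\xi$ and is metrizable.

\medskip
\noindent{\em Proof of} (ii). Give each fibre a compatible metric bounded by $1$, and let points of different fibres be at distance $1$. If $Y\subset K$ is nonempty and $\xi=\min\pi(Y)$, then $Y\cap K_\xi=Y\cap\pi^{-1}([0,\xi])$ is relatively open in $Y$. This set has nonempty relatively open subsets of arbitrarily small diameter.

\medskip
\noindent{\em Proof of} (iii). Let $d$ be any lower semicontinuous metric on $K$. Let $B_{\alpha,\beta}$ be the clopen set of those points of $K$ whose coordinate $(\alpha,\beta)$ equals $1$. The compact sets
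$$\{(u,v)\in B_{\alpha,\beta}\times(K\setminus B_{\alpha,\beta}):d(u,v)\leq1/n\}$$
decrease with $n$ and have empty intersection. So one of them is empty, say for $n=n(\alpha,\beta)$.

For each $\alpha$ choose $n_\alpha$ such that $n(\alpha,\beta)=n_\alpha$ for uncountably many $\beta$. Fix $n$ such that $E=\{\alpha:n_\alpha=n\}$ is uncountable. Every uncountable set of reals has a subset order-isomorphic to $\mathbb{Q}$, so there is a countable $E_0\subset E$ for which $Q=\{c_\alpha:\alpha\in E_0\}$ is such a set. Take a countable ordinal $\xi>\sup E_0$. For each $\alpha\in E_0$ choose $\beta(\alpha)\geq\xi$ with $n(\alpha,\beta(\alpha))=n$.

For $t\in[0,1]$ let $u_t=q(\xi,(t,0))\in K_\xi$. If $\alpha\in E_0$, then $u_t\in B_{\alpha,\beta(\alpha)}$ if and only if $t\leq c_\alpha$. Hence $d(u_s,u_t)>1/n$ whenever $Q\cap[s,1]\neq Q\cap[t,1]$. The sets $Q\cap[t,1]$ include the upper classes of all irrational cuts of $Q$, so there are uncountably many of them. Therefore $K_\xi$ has an uncountable subset whose points are at mutual distance greater than $1/n$. As $K_\xi$ is second countable, this subset contains a nonempty set $Y$ without isolated points. Every nonempty relatively open subset of $Y$ has $d$-diameter greater than $1/n$, so $d$ does not fragment $K$.

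\medskip
\noindent{\em Proof of} (iv). For $\xi\leq\omega_1$ let $L_\xi=\pi^{-1}([\xi,\omega_1])$, and let $\mathfrak{A}_\xi$ be the algebra of those clopen subsets of $K$ that either contain or miss $L_\xi$. These algebras increase with $\xi$. The first is trivial, and the last consists of all clopen sets, because $L_{\omega_1}$ is a point. The chain is continuous: if $\xi$ is a limit ordinal and a clopen set $B$ misses $L_\xi$, then $\pi(B)$ is a compact subset of $[0,\xi)$, so $B$ misses $L_\zeta$ for some $\zeta<\xi$.

It remains to pass from $\mathfrak{A}_\xi$ to $\mathfrak{A}_{\xi+1}$ by minimal extensions. The fibre $K_\xi$ has only countably many relatively clopen subsets. Hence there is a finite or infinite sequence
$$\cP_0=\{L_\xi\},\quad\cP_1=\{K_\xi,L_{\xi+1}\},\quad\cP_2,\ \ldots$$
of finite partitions of $L_\xi$ into nonempty closed sets with the following two properties. For $k\geq1$, the partition $\cP_{k+1}$ arises from $\cP_k$ by cutting in two a single piece contained in $K_\xi$. Every relatively clopen subset of $K_\xi$ is a union of pieces of some $\cP_k$.

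Let $\mathfrak{B}_k$ be the algebra of clopen subsets of $K$ that contain or miss each piece of $\cP_k$. Then $\mathfrak{B}_0=\mathfrak{A}_\xi$ and $\bigcup_k\mathfrak{B}_k=\mathfrak{A}_{\xi+1}$. The Stone space of $\mathfrak{B}_k$ is obtained from $K$ by collapsing each piece of $\cP_k$ to a point. So the map dual to $\mathfrak{B}_k\subset\mathfrak{B}_{k+1}$ identifies exactly one pair of points, and this extension is minimal.
\end{proof}

\section{Final remarks}

Since continuous images of RN compacta are fragmentable \cite{Ribarska}, Theorem \ref{main} shows that a monotonically normal continuous image of an RN compact space is RN. For compact lines this was proved in \cite{Aviles}, and it is false in general by \cite{AK}. Likewise, Gul'ko compacta are fragmentable and countably tight (see \cite{Fabian}), so Corollary \ref{eberlein} shows that the Gul'ko, Eberlein and uniform Eberlein classes have the same monotonically normal members.

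Theorem \ref{compact} extends to every fragmentable closed subspace $K$ of a countable product of continuous images of compact lines. Indeed, the coordinate projections of $K$ are fragmentable and monotonically normal, hence RN, and the class of RN compacta is closed under countable products and closed subspaces \cite{Namioka}. By Theorem \ref{example}, the operations of taking products and taking continuous images cannot be interchanged here. However, the factor $\mathbb{S}$ in that theorem is not fragmentable, which leaves the following question.

\begin{prob}
Is every continuous image of a product of two fragmentable compact lines Radon-Nikod\'ym compact?
\end{prob}

Monotone normality entered our proofs through Theorem \ref{BR}, Lemma \ref{urysohn}, and the collectionwise normality and countable paracompactness of open subspaces. We do not know whether a weaker separation axiom could suffice.

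\begin{prob}
Is it consistent that every hereditarily normal fragmentable compact space is Radon-Nikod\'ym compact?
\end{prob}

\end{document}
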